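\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Rq}{\mathcal R_q}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Necessary and sufficient conditions for the maximal inequalities of a magnetic Schr\"odinger operator with complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study, for $P=-\Delta_A+W$ with $W$ complex, the maximal inequality
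$$\|\nabla_A^2u\|_p+\|\nabla_Au\|_p+\|Wu\|_p\le C(\|Pu\|_p+\|u\|_p),\qquad u\in C_0^\infty(\R^d).$$
Helffer and Nourrigat bounded $\|Wu\|_2$ for $W=\sum U_\ell^2+iV$ under a condition of finite type. Working in classes which contain theirs, as well as the fields of reverse H\"older modulus, we obtain:
\begin{itemize}
\item an explicit necessary and sufficient condition when $\Re W\ge0$;
\item a necessary and sufficient condition of Liouville type when $W$ has no sign;
\item the optimal exponent in the condition of finite type, for $1<p<\infty$.
\end{itemize}
When $\Re W\geq0$, we also bound $\|Wu\|_p$ with no condition on the magnetic field.
\end{abstract}

\section{Introduction}

We consider on $\R^d$, $d\ge1$, the operator
$$P=P_{\Ab,W}=-\Delta_A+W=\sum_{j=1}^d(D_{x_j}-A_j)^2+W,$$
where $\Ab\in C^1(\R^d,\R^d)$ and $W$ is complex valued. We put $\nabla_j=\pa_j-iA_j$, $\nabla_Au=(\nabla_ju)_j$ and $\nabla_A^2u=(\nabla_j\nabla_ku)_{j,k}$. The magnetic field $\Bb$ has components $B_{jk}=\pa_jA_k-\pa_kA_j=i[\nabla_j,\nabla_k]$. The domain of $P$ is described by two inequalities, required for all $u\in C_0^\infty(\R^d)$:
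\begin{itemize}
\item the separation inequality
\begin{equation}\label{S}\tag{$S_p$}
\|Wu\|_p\le C(\|Pu\|_p+\|u\|_p);
\end{equation}
\item the complete maximal inequality
\begin{equation}\label{M}\tag{$M_p$}
\|\nabla_A^2u\|_p+\|\nabla_Au\|_p+\|Wu\|_p\le C(\|Pu\|_p+\|u\|_p).
\end{equation}
\end{itemize}

For $W\ge0$ the question is classical. Everitt and Giertz \cite{EG} (1978) used the condition $|\nabla W|\le\eps W^{3/2}$. Polynomial potentials were treated through nilpotent groups by Helffer and Nourrigat \cite{HNo} (1985), and then by Guibourg \cite{Gu}. Shen \cite{Sh1} (1995) and Auscher--Ben Ali \cite{ABA} (2007) treated the reverse H\"older classes $RH_q$. These consist of the weights whose $L^q$ mean on every ball is at most a fixed multiple of the $L^1$ mean. The magnetic versions of \eqref{M} in \cite{Sh2,BA} assume in addition a pointwise bound on $\nabla\Bb$.

An imaginary potential which changes sign is harder to handle, since the diamagnetic inequality does not see it. For smooth $\Ab$ and $W=\sum_\ell U_\ell^2+iV$, set
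\begin{equation}\label{mk}
\check m_k=\sum_\ell\sum_{|\alpha|=k}|\pa^\alpha U_\ell|+\sum_{|\alpha|=k-1}\big(|\pa^\alpha\Bb|+|\pa^\alpha V|\big),\qquad \check m^r=1+\sum_{k=0}^r\check m_k .
\end{equation}
The main result of Helffer and Nourrigat \cite[Theorem 4.1]{HN} (2017) is that $(S_2)$ holds if
\begin{equation}\label{delta}
\check m_{r+1}\le C\,(\check m^r)^{1+\delta}
\end{equation}
with $\delta=0$. They reach $(M_2)$ under additional assumptions. The condition comes from the criterion for compact resolvent of Helffer--Mohamed \cite{HM}, in which Meftah \cite{Mef} allowed $\delta=1/(2^{r+1}-3)$.

Other results for complex $W$ involve only first derivatives. Krej\v ci\v r\'\i k, Raymond, Royer and Siegl \cite{KRRS} prove $(S_2)$ if $|\nabla\Bb|+|\nabla W|=o((1+|\Bb|+|W|)^{3/2})$ and $(\Re W)_-=o(1+|\Bb|+|W|)$. See \cite{SS,GS} for explicit constants, general open sets and weights, which we do not discuss. The recent reverse H\"older results of \cite{ALL} concern sectorial matrix potentials.

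Our standing assumption, denoted by $\Rq$, involves no derivative of $F=(\Bb,W)$. It holds if $1+|F|\in RH_q$, and it holds for all $q$ in the situation of \cite{HN}. We prove the following.
\begin{itemize}
\item If $\Re W\ge0$ and $1<p<q$, then \eqref{M} holds \emph{if and only if} $F$ does not cancel out, by oscillation, on balls of critical size. If the conditions are imposed on $W$ alone, \eqref{S} holds uniformly in $\Ab$ (Theorem \ref{thA}).
\item If $W$ is any complex potential, $q>d/2$ and $1<p\le q$, then \eqref{M} holds \emph{if and only if} no limit of rescalings of $P$ annihilates a nonzero bounded function (Theorem \ref{thB}).
\item Condition \eqref{delta} implies \eqref{M} for all $1<p<\infty$ as soon as $\delta<1/(r+1)$. For $r\geq1$ and $\delta=1/(r+1)$, even \eqref{S} can fail (Theorem \ref{thC}).
\end{itemize}
The last counterexample also shows that $\Rq$ cannot simply be dropped. We give no criterion outside these classes.

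Several tools are borrowed. The use of a critical radius follows \cite{Sh1,HN}. Lemma \ref{FP} is an inequality of Fefferman--Phong type, based on the first step of Kohn's method as used in \cite{HM,HN}. Proposition \ref{CZ} uses a good-$\lambda$ argument in the manner of \cite{CP}. Testing a maximal inequality on limiting operators is the principle of the nilpotent approach \cite{HNo,Gu,HNi}, where these operators have polynomial coefficients.

\section{Scaling and gauges}

\subsection{Two conditions on the fields}

We write $B(x,t)$ for balls, $B_t=B(0,t)$, $\fint$ for means, and $M$ for the uncentered Hardy--Littlewood maximal operator. Let $1<q<\infty$, and let $F\in L^q_\loc$ be $(\Bb,W)$ or $W$. The substitution $y\mapsto x+ty$ transforms $t^2P$ into an operator of the same form, with $F$ replaced by
$$F_{x,t}(y)=t^2F(x+ty).$$
We call this \emph{rescaling at $(x,t)$}, and we put
$$\Phi_s(x,t)=t^2\Big(\fint_{B(x,t)}|F|^s\Big)^{1/s}.$$

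\begin{definition}
$F$ belongs to $\Rq$ if for every $\mu>0$ there are $K,t_0>0$ such that, for all $x$ and all $t\le t_0$,
$$\Phi_1(x,t)\le\mu\ \Longrightarrow\ \Phi_q(x,2t)\le K.$$
\end{definition}

By iteration, for all $\mu,L\geq1$ there are then $K,t_0$ such that
\begin{equation}\label{iter}
t\le t_0,\quad\Phi_1(x,t)\le\mu\ \Longrightarrow\ \Phi_q(x,Lt)\le K.
\end{equation}
Reverse H\"older weights are doubling, so $F\in\Rq$ if $|F|$ or $1+|F|$ is in $RH_q$. By Gehring's lemma, a weight in $RH_p$ is in $RH_q$ for some $q>p$. Results stated for $p<q$ thus apply in $L^p$ under an $RH_p$ assumption.

\begin{definition}\label{NC}
$F$ is non-cancelling if there are $\mu,\kappa,t_0>0$ such that every ball $B(x,t)$ with $t\le t_0$ and $\Phi_1(x,t)=\mu$ contains a ball $B'$ for which
$$\Big|\int_{B'}F\Big|\ge\kappa\int_{B(x,t)}|F|.$$
\end{definition}

A scalar function of constant argument is obviously non-cancelling.

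\subsection{Choice of a gauge}

Let $\Gamma$ be the usual fundamental solution of $\Delta$.

\begin{lemma}\label{gauge}
Let $\Ab\in W^{1,q}_\loc(\R^d)$. On $B_1$, $\Ab$ is gauge equivalent to $a+b$, where
$$a_k=\sum_j\pa_j\Gamma*(1_{B_1}B_{jk}),\qquad\dv a=0,\qquad\|b\|_{C^2(B_{3/4})}\le C\|\Bb\|_{L^1(B_1)},$$
and $b$ is linear in $\Bb$. On $\R^d$, $\Ab$ is gauge equivalent to a potential $\Ab'$ such that, for all $R$, $\|\Ab'\|_{W^{1,q}(B_R)}\le C_R\|\Bb\|_{L^q(B_{R'})}$, with $R'$ depending only on $R$.
\end{lemma}

\begin{proof}
Antisymmetry gives $\dv a=0$, and $d\Bb=0$ gives $\Delta\,da=\Delta\Bb$ in $B_1$. So $\Bb-da$ is closed and harmonic in $B_1$. By the mean value property, its derivatives on $B_{3/4}$ are bounded by $C\|\,|\Bb|+|a|\,\|_{L^1(B_1)}\le C\|\Bb\|_{L^1(B_1)}$. We take for $b$ its primitive given by Poincar\'e's formula. The Calder\'on--Zygmund inequality gives $\|a+b\|_{W^{1,q}(B_{3/4})}\le C\|\Bb\|_{L^q(B_1)}$.

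By dilation we get such a potential $\Ab^j$ on each $B_{j+1}$. We modify these successively. Write $\Ab^{j+1}-\Ab^j=\nabla\psi$ on $B_{j+1}$, with $\psi$ of mean zero, and subtract $\nabla(\zeta_j\psi)$ from $\Ab^{j+1}$, where $\zeta_j\in C_0^\infty(B_{j+1})$ equals $1$ on $B_j$. Then $\Ab^{j+1}=\Ab^j$ on $B_j$, and this defines $\Ab'$.
\end{proof}

The gauge functions are in $W^{2,q}_\loc$, for every finite $q$ if $\Ab\in C^1$.

For $d\ge3$ and $g=1_{B_1}|F|$, put $N=|\Gamma|*g$ and $Ig=|\cdot|^{1-d}*g$. Then $\Delta N=-g$ and $|\nabla N|\le CIg$; also $|a|\le CIg$ if $F=(\Bb,W)$. Splitting the integral at distance $s$ gives $Ig\le C(sMg+s^{-1}N)$, the last term being absent on $B_1$ if $s=2$. Hence, as in \cite{He},
\begin{equation}\label{hed}
(Ig)^2\le CN\,Mg\quad\text{and}\quad Ig\le CMg\qquad\text{on }B_1.
\end{equation}
We fix $\theta\in C_0^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. By \eqref{hed} and the chain rule on lines, $\theta(\eps N)\in W^{2,q}(B_1)$ for $\eps>0$, and
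\begin{equation}\label{cut}
|\nabla(\theta(\eps N))|^2+|\Delta(\theta(\eps N))|\le C\eps\,Mg.
\end{equation}

\section{Maximal estimates in the accretive case}

\subsection{Main statement}

\begin{theorem}\label{thA}
Let $1<p<q<\infty$ and $\Re W\ge0$.
\begin{enumerate}
\item If $F=(\Bb,W)\in\Rq$, the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is non-cancelling;
\item[(b)] $\|\,|F|u\|_p\le C(\|Pu\|_p+\|u\|_p)$ for all $u\in C_0^\infty(\R^d)$;
\item[(c)] \eqref{M} holds.
\end{itemize}
\item Let $W\in\Rq$. If $W$ is non-cancelling, \eqref{S} holds for every $\Ab$, with a constant independent of $\Ab$. Otherwise it fails for $\Ab=0$.
\end{enumerate}
\end{theorem}

Since $B_{jk}=i[\nabla_j,\nabla_k]$, (c) implies (b). The last sentence of part 2 follows from part 1. In Subsections \ref{ssloc} and \ref{sspt} we assume that $\Re W\ge0$ and that $F$, which is either $(\Bb,W)$ or $W$, is non-cancelling and in $\Rq$. The constants there depend on $\Ab$ and $W$ only through the constants in these two conditions.

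\subsection{Local estimates}\label{ssloc}

Kato's inequality \cite{Ka} states that $\Delta|v|\ge\Re(\overline{\operatorname{sgn}v}\,\Delta_Av)$ if $v\in L^2_\loc$ and $\Delta_Av\in L^1_\loc$. As $\Re W\ge0$, it gives
\begin{equation}\label{kato}
-\Delta|v|\le|Pv|.
\end{equation}
We also use $|\nabla|v||\le|\nabla_Av|$. In this section, a \emph{solution} in a ball is a function $h\in H^1\cap L^\infty$ with $Ph=0$. Its modulus is subharmonic. Testing the equation with $\chi^2h$ gives Caccioppoli's inequality $\|\chi\nabla_Ah\|_2\le2\|h\nabla\chi\|_2$ for real cutoff functions $\chi$.

\begin{lemma}\label{repl}
Let $u\in C_0^\infty(\R^d)$. Then
\begin{equation}\label{mean}
\fint_{B(x,t/2)}|u|\le\fint_{B(x,t)}|u|+Ct^2\fint_{B(x,t)}|Pu|,
\end{equation}
and there is a solution $h$ in $B(x,t)$ with $\fint_{B(x,t)}|u-h|\le t^2\fint_{B(x,t)}|Pu|$.
\end{lemma}

\begin{proof}
We rescale to $B_1$. Let $\psi$ be the radial function, vanishing outside $B_1$, such that $-\Delta\psi=1_{B_{1/2}}/|B_{1/2}|-1_{B_1}/|B_1|$. It is bounded and radially nonincreasing, hence nonnegative. Testing \eqref{kato} with $\psi$ gives \eqref{mean}.

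Let $P^k$ be the operator with potential $W1_{\{|W|\le k\}}$. The Lax--Milgram lemma gives $v_k\in H_0^1(B_1)$ with $P^kv_k=P^ku$. Since $|u-v_k|$ is subharmonic, $|v_k|\le2\|u\|_\infty$. Hence $\|\nabla_Av_k\|_2^2\le2\|u\|_\infty\|P^ku\|_1$ is bounded. Testing \eqref{kato} with $1-|y|^2$ gives $\|v_k\|_1\le\|P^ku\|_{L^1(B_1)}$. A subsequence of $u-v_k$ converges, weakly in $H^1$ and almost everywhere, to the required $h$.
\end{proof}

\begin{lemma}\label{FP}
Suppose that $\|F\|_{L^q(B_2)}\le K$ and that $|\int_{B'}F|\ge\kappa>0$ for some ball $B'\subset B_1$. Then every solution $h$ in $B_2$ satisfies
$$\|h\|_{L^2(B_2)}\le C(d,q,K,\kappa)\,\|\nabla_Ah\|_{L^2(B_2)}.$$
\end{lemma}

\begin{proof}
Normalize $\fint_{B_2}|h|=1$ and let $E=\|\nabla_Ah\|_{L^2(B_2)}$. Poincar\'e's inequality gives $\|\,|h|-1\|_{L^2(B_2)}\le CE$. It is therefore enough to bound $E$ from below, and we may assume $E\le1$. By subharmonicity, $|h|\le C$ on $B_{3/2}$. Hence
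$$\|\,|h|^2-1\|_{L^{q'}(B_{3/2})}\le CE^\gamma,\qquad\gamma=\min(1,2/q').$$
Mollifying $1_{B'}$ at a scale depending only on $d,q,K,\kappa$, we get $\phi\in C_0^\infty(B_{3/2})$ with $0\le\phi\le1$, $|\nabla\phi|\le C$ and $|\int F\phi|\ge\kappa/2$. The identities
\begin{align*}
\int W\phi|h|^2&=-\int\nabla_Ah\cdot\overline{\nabla_A(\phi h)},\\
i\int B_{jk}\phi|h|^2&=\int\nabla_kh\,\overline{\nabla_j(\phi h)}-\int\nabla_jh\,\overline{\nabla_k(\phi h)}
\end{align*}
show that $|\int F\phi|h|^2|\le CE$. Thus $\kappa/2\le CE+CKE^\gamma$.
\end{proof}

On the balls where $F$ is large, we can now gain a factor in \eqref{mean}.

\begin{proposition}\label{gain}
There are $K_1$ and $\tau_0\in(0,1]$ such that, if $t\le\tau_0$ and $\Phi_q(x,3t)>K_1$, then for all $u\in C_0^\infty(\R^d)$
\begin{equation}\label{eighth}
\fint_{B(x,t/2)}|u|\le\frac18\fint_{B(x,t)}|u|+Ct^2\fint_{B(x,t)}|Pu|.
\end{equation}
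\end{proposition}

\begin{proof}
Let $\mu$ be as in Definition \ref{NC}, and let $0<s<1/8$. For $y\in B(x,t/2)$ we have $B(x,3t)\subset B(y,4t)$. So, by \eqref{iter} with $L=4/s$, we can choose $K_1$ and $\tau_0$, depending on $s$, for which our assumptions force $\Phi_1(y,st)>\mu$ for all these $y$. At a Lebesgue point $y$, $\Phi_1(y,\tau)\to0$ as $\tau\to0$. There is thus $t_y<st$ with $\Phi_1(y,t_y)=\mu$.

Let $h$ be given by Lemma \ref{repl}. If $\tau_0$ is small, Lemma \ref{FP} applies after rescaling at $(y,t_y)$. With $C$ independent of $s$, it gives
$$\int_{B(y,2t_y)}|h|^2\le Cs^2t^2\int_{B(y,2t_y)}|\nabla_Ah|^2.$$
These balls lie in $B(x,3t/4)$. We use in turn Besicovitch's covering theorem, Caccioppoli's inequality and subharmonicity:
$$\fint_{B(x,t/2)}|h|^2\le Cs^2t^2\fint_{B(x,3t/4)}|\nabla_Ah|^2\le Cs^2\fint_{B(x,7t/8)}|h|^2\le Cs^2\Big(\fint_{B(x,t)}|h|\Big)^2.$$
We fix $s$ with $Cs^2\le1/64$, and return from $h$ to $u$ by Lemma \ref{repl}.
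\end{proof}

\subsection{A pointwise inequality}\label{sspt}

For $u\in C_0^\infty(\R^d)$, put $G=|Pu|+|u|$, $\tau_k=2^{-k}\tau_0$, and
$$G_k(x)=\max_{0\le j\le k}\fint_{B(x,\tau_j)}G,\qquad J(x)=\{k\ge0:\ \Phi_q(x,3\tau_k)\le K_1\},$$
$$\Sigma(x)=\sum_{k\in J(x)}\tau_k^2G_k(x),\qquad\omega(x)=\sup_{t>0}\,\min\Big(t^{-2},\fint_{B(x,t)}|F|\Big).$$
Note that $\Sigma\le2MG$, and that $|F|\le\omega<\infty$ almost everywhere.

\begin{proposition}\label{point}
For almost all $x$ and all $k\geq0$,
\begin{equation}\label{pw}
\fint_{B(x,\tau_k)}|u|\le C\big(\tau_k^2MG(x)+\Sigma(x)\big),\qquad|u(x)|\le C\Sigma(x).
\end{equation}
Moreover, $\|\omega\Sigma\|_p\le C\|G\|_p$ for $1<p<q$.
\end{proposition}

\begin{proof}
Let $C$ be the larger of the constants in \eqref{mean} and \eqref{eighth}, and let $C'=\max(8C,\tau_0^{-2})$. We claim that
$$\fint_{B(x,\tau_k)}|u|\le C'\Big(\tau_k^2G_k+\sum_{j\in J(x),\,j<k}\tau_j^2G_j\Big).$$
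This is clear for $k=0$. If $k\in J(x)$, we pass from $k$ to $k+1$ by \eqref{mean}. Otherwise we use \eqref{eighth} and the inequality $(C'/8+C)\tau_k^2\le C'\tau_{k+1}^2$. The claim gives the first part of \eqref{pw}, and the second follows by letting $k\to\infty$.

For $\lambda>0$, let $R_\lambda(x)$ be the largest $\tau_k$ such that $k\in J(x)$ and $G_k(x)>\lambda$, or $0$ if there is none. Then
$$\Sigma\le\frac43\int_0^\infty R_\lambda^2\,d\lambda,\qquad B(x,R_\lambda(x))\subset\{MG>\lambda\}.$$
Selecting by decreasing radii, we extract from these balls a disjoint family $B(x_i,R_i)$ such that each $x$ with $R_\lambda(x)>0$ lies in some $B(x_i,2R_i)$ with $R_i\ge R_\lambda(x)$. On $B(x_i,2R_i)$ we have $\omega\le R_i^{-2}+M(1_{B(x_i,3R_i)}|F|)$. Since $\Phi_q(x_i,3R_i)\le K_1$, it follows that
$$R_i^2\Big(\fint_{B(x_i,2R_i)}\omega^q\Big)^{1/q}\le C.$$
For $\psi\ge0$, put $\psi^*=(M\psi^{q'})^{1/q'}$. H\"older's inequality gives
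$$\int\omega R_\lambda^2\psi\le\sum_iR_i^2\int_{B(x_i,2R_i)}\omega\psi\le C\sum_i\int_{B(x_i,R_i)}\psi^*\le C\int_{\{MG>\lambda\}}\psi^*.$$
Integrating in $\lambda$, we get $\int\omega\Sigma\psi\le C\int MG\,\psi^*\le C\|G\|_p\|\psi\|_{p'}$, because $p>1$ and $p'>q'$.
\end{proof}

This proves (a)$\Rightarrow$(b) and the positive assertion of part 2 in Theorem \ref{thA}.

\subsection{Second order derivatives}

We now take $F=(\Bb,W)$ and prove (a)$\Rightarrow$(c). If $d\le2$, then $q>d/2$, and (b)$\Rightarrow$(c) is contained in Theorem \ref{thB}, whose proof does not use this subsection. So let $d\ge3$, and put
$$H=|\nabla_A^2u|,\qquad Z=|\Delta_Au|+\omega^{1/2}|\nabla_Au|+\omega|u|.$$

\begin{proposition}\label{CZ}
For $1<p<\infty$ and $u\in C_0^\infty(\R^d)$, we have $\|H\|_p\le C(d,p)\|Z\|_p$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that $\Phi_1(0,1)\le\eps\le1$. We show that on $B_{1/2}$, outside a set of measure at most $C\eps$,
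\begin{equation}\label{locH}
H\le C\min\Big(\int_{B_1}H,\int_{B_1}|u|\Big)+C\eps^{-2}\int_{B_1}Z.
\end{equation}
We use the gauge $\Ab=a+b$ and the notation of \eqref{hed}. Taking $t=2$ in the definition of $\omega$ gives $\omega\ge c\|g\|_1$ on $B_1$. Since $\fint_{B(y,s)}g\le Cs^{-2}N(y)$, we have $Mg\le C\omega$ where $N\le2$. By \eqref{hed} and Lemma \ref{gauge}, on $B_{3/4}\cap\{N\le2\}$,
$$|\Ab|+|\Ab|^2+|\dv\Ab|+|\nabla N|+|\nabla N|^2+|\Delta N|\le C\omega.$$
Let $v=\theta(N)u$. These bounds give, on $B_{3/4}$,
$$|\Delta v|\le CZ,\qquad|\pa_kv-\theta(N)\nabla_ku|\le CZ,\qquad|\pa_j(\theta(N)\nabla_ku)|\le C(H+Z).$$
Put $v_1=\Gamma*(1_{B_{3/4}}\Delta v)$, so that $\|v_1\|_{L^1(B_1)}\le C\int_{B_1}Z$. The function $v_2=v-v_1$ is harmonic in $B_{3/4}$. On $B_{1/2}$ it thus equals $\varphi*v-\varphi*v_1$, where $\varphi$ is a radial mollifier supported in $B_{1/4}$. The function $\nabla^2(\varphi*v)$ is bounded there by $C\int_{B_1}|u|$. By the last two inequalities above, it is also bounded by $C\int_{B_1}(H+Z)$. So $|\nabla^2v_2|$ is bounded on $B_{1/2}$ by the right-hand side of \eqref{locH}.

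By Chebyshev's inequality and the weak type $(1,1)$ of singular integrals, outside a subset of $B_1$ of measure at most $C\eps$,
$$N<1,\qquad|\nabla a|\le\eps^{-1}\|g\|_1,\qquad Z+|\nabla^2v_1|\le\eps^{-1}\int_{B_1}Z.$$
At almost all such points of $B_{1/2}$ we have $\nabla^2u=\nabla^2v$, and
$$H\le|\nabla^2u|+C\big(|\nabla\Ab||u|+|\Ab||\nabla_Au|+|\Ab|^2|u|\big)\le|\nabla^2v|+C\eps^{-1}Z.$$
This proves \eqref{locH}.

\emph{Step 2.} Let $\lambda>0$, $\Lambda>1$ and $E=\{H>\Lambda\lambda,\ MZ\le\eps^2\lambda\}$. If $x\in E$ is a Lebesgue point of $|F|$, let $t=t(x)$ be the smallest radius for which
$$\fint_{B(x,t)}H=\lambda\qquad\text{or}\qquad\Phi_1(x,t)=\eps.$$
These radii are bounded, $\Phi_1(x,t)\le\eps$, and $B(x,t)\subset\{MH\ge\lambda\}$. In the second case $\omega\ge c\eps t^{-2}$ on $B(x,t)$, so that $t^{-2}|u|\le C\eps^{-1}Z$ there. In both cases, \eqref{locH} rescaled at $(x,t)$ gives $H\le C_d\lambda$ on $B(x,t/2)$ outside a set of measure at most $C\eps t^d$. We fix $\Lambda>C_d$. Vitali's lemma, applied to the balls $B(x,t(x)/10)$, then gives $|E|\le C\eps|\{MH\ge\lambda\}|$. Integrating against $\lambda^{p-1}d\lambda$, we obtain
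$$\|H\|_p^p\le C\eps\|MH\|_p^p+C\eps^{-2p}\|MZ\|_p^p.$$
As $\|H\|_p<\infty$, it suffices to take $\eps$ small.
\end{proof}

It remains to estimate $Z$. For a unit vector $\xi$, the function
$$\psi(s)=u(x+s\xi)\exp\Big(-i\int_0^s\xi\cdot\Ab(x+s'\xi)\,ds'\Big)$$
satisfies $\psi'(0)=\xi\cdot\nabla_Au(x)$ and $|\psi''(s)|\le H(x+s\xi)$. Averaging Taylor's formula over $s\xi\in B_t$ yields
$$|\nabla_Au(x)|\le Ct^{-1}\Big(|u(x)|+\fint_{B(x,t)}|u|\Big)+Ct\,MH(x).$$
For $0<\eta\le\tau_0$, take $t=\tau_k$ with $\tau_k\le\eta(1+\omega(x))^{-1/2}<2\tau_k$. By \eqref{pw},
\begin{equation}\label{grad}
(1+\omega)^{1/2}|\nabla_Au|\le C\eta\,MH+C\eta^{-1}(MG+\omega\Sigma).
\end{equation}
Also $|\Delta_Au|+\omega|u|\le G+C\omega\Sigma$. Propositions \ref{point} and \ref{CZ} now give $\|H\|_p\le C\eta\|H\|_p+C\eta^{-1}\|G\|_p$. For small $\eta$ this bounds $\|H\|_p$, and \eqref{grad} then bounds $\|\nabla_Au\|_p$. This proves (c).

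\subsection{End of the proof of Theorem \ref{thA}}

We prove (b)$\Rightarrow$(a); the sign of $\Re W$ plays no role here. Suppose that (b) holds and (a) fails. Let $\mu'$ be arbitrary. Since $F\in\Rq$, there is $\mu$ such that, for small $t$, $\Phi_1(x,t)=\mu$ implies $\Phi_1(x,t/2)>\mu'$. The failure of (a) gives $F_n=F_{x_n,t_n}=(\Bb_n,W_n)$, with $t_n\to0$, such that
$$\fint_{B_1}|F_n|=\mu,\qquad\int_{B_{1/2}}|F_n|\ge c\mu',\qquad\|F_n\|_{L^q(B_1)}\le K,$$
and $\int_{B'}F_n\to0$ for every ball $B'\subset B_1$. Thus $F_n\rightharpoonup0$ in $L^q(B_1)$.

Let $P_n$ be the rescaled operator in the gauge $\Ab_n=a_n+b_n$ of Lemma \ref{gauge}. By mollification, (b) extends to compactly supported functions in $W^{2,q}\cap L^\infty$. For such functions supported in $B_{3/4}$, it gives
\begin{equation}\label{resc}
\|\,|F_n|u\|_p\le C(\|P_nu\|_p+t_n^2\|u\|_p).
\end{equation}
Let $v_n=\Gamma*(1_{B_1}W_n)$. By compactness, $v_n$, $\nabla v_n$ and $a_n$ tend to $0$ in $L^q(B_1)$, and $b_n\to0$ in $C^1(B_{3/4})$. Fix $\chi\in C_0^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and $\eps>0$. With $g_n,N_n$ associated with $F_n$ as in \eqref{hed}, put
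$$u_n=w_n(1+v_n),\qquad w_n=\chi\,\theta(\eps N_n)\ \text{ if }d\ge3,\qquad w_n=\chi\ \text{ if }d\le2.$$
Since $\Delta v_n=W_n$ in $B_1$, we have $P_nu_n=-\Delta w_n+f_n$, where
$$f_n=-v_n\Delta w_n-2\nabla w_n\cdot\nabla v_n+W_nw_nv_n+2i\Ab_n\cdot\nabla u_n+(i\dv b_n+|\Ab_n|^2)u_n.$$

We claim that $u_n\in W^{2,q}\cap L^\infty$ and that $f_n\to0$ in $L^p$. If $d\le2$, this follows from the compact embeddings $W^{2,q}\subset L^\infty$ and $W^{1,q}\subset L^{2q}$. If $d\ge3$, then on $\{N_n\le2/\eps\}$ we have $|v_n|\le2/\eps$ and, by \eqref{hed}, $|a_n|^2+|\nabla v_n|^2\le C_\eps Mg_n$. With \eqref{cut}, this gives the regularity of $u_n$ and the bound $|f_n|\le C_\eps(1+Mg_n)$. So $f_n$ is bounded in $L^q$. Each of its terms is a product of factors bounded in $L^1(B_{3/4})$, one of which tends to $0$ in $L^1(B_{3/4})$. Hence $f_n\to0$ in measure, and the claim follows since $p<q$.

By \eqref{cut}, $\|\Delta w_n\|_p\le C(1+\eps K)$. On the other hand, $|u_n|\ge1/2$ on $B_{1/2}$ outside a set of measure at most $C\eps\mu+o(1)$. Letting $n\to\infty$ in \eqref{resc}, we find
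$$c\mu'-K(C\eps\mu)^{1/q'}\le C(1+\eps K),$$
with $c,C$ independent of $\mu'$ and $\eps$. As $\eps\to0$ this gives $c\mu'\le C$, which is false for large $\mu'$. \qed

\section{Limit operator approach (non necessarily accretive case)}

\subsection{Main statement}

In this section $W$ is any complex potential, $q>\max(1,d/2)$, and $F=(\Bb,W)\in\Rq$. We introduce the critical radius
$$\rho(x)=\sup\{t\in(0,1]:\ \Phi_q(x,t)\le1\}.$$
If $t_n=\rho(x_n)\to0$, then $F_{x_n,t_n}$ is bounded in $L^q_\loc(\R^d)$ by \eqref{iter}. Let $(\Bb_\infty,W_\infty)$ be a weak limit of such a sequence, and let $\Ab_\infty\in W^{1,q}_\loc$ be a potential of $\Bb_\infty$. We call $P_\infty=P_{\Ab_\infty,W_\infty}$ a \emph{limit operator}.

\begin{theorem}\label{thB}
For $1<p\le q$, the following are equivalent:
\begin{itemize}
\item[(a)] for every limit operator, $h=0$ is the only bounded function in $W^{2,q}_\loc(\R^d)$ with $P_\infty h=0$;
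\item[(b)] $\|\,|F|u\|_p\le C(\|Pu\|_p+\|u\|_p)$ for all $u\in C_0^\infty(\R^d)$;
\item[(c)] \eqref{M} holds;
\item[(d)] $\|\rho^{-2}u\|_p\le C(\|Pu\|_p+\|u\|_p)$ for all $u\in C_0^\infty(\R^d)$.
\end{itemize}
In particular, their validity does not depend on $p\in(1,q]$.
\end{theorem}

\subsection{The critical radius and elliptic estimates}

We have $\Phi_q(x,t)=c\,t^{2-d/q}\|F\|_{L^q(B(x,t))}$, with $2-d/q>0$. This quantity increases with the ball. Hence $\rho$ is positive and $1$-Lipschitz, and
\begin{equation}\label{rhoK}
t\le1,\quad\Phi_q(x,t)\le K\ \Longrightarrow\ t\le C_K\,\rho(x).
\end{equation}

\begin{lemma}\label{sigma}
For each $\eta>0$ there are $t_\eta\in(0,1]$ and an $\eta$-Lipschitz function $\sigma$ with $\min(\rho,t_\eta)\le\sigma\le C_\eta\rho$. In particular, $\sigma$ is comparable to $\rho$.
\end{lemma}

\begin{proof}
Let $t_\eta\le1$ be given by \eqref{iter} for $\mu=1$ and $L=1+1/\eta$, and put
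$$\sigma(x)=\sup_y\big(\min(\rho(y),t_\eta)-\eta|x-y|\big).$$
Only the upper bound needs a proof. If $t=\min(\rho(y),t_\eta)>\eta|x-y|$, then $B(x,t)\subset B(y,Lt)$. So $\Phi_q(x,t)\le K$, and \eqref{rhoK} applies.
\end{proof}

Write $P=-\Delta+Q$, with $Q=2i\Ab\cdot\nabla+i\dv\Ab+|\Ab|^2+W$. Let $1/s_0=1/p-1/q$ and $1/s_1=1/p-1/(2q)$. As $q>d/2$, the embeddings
\begin{equation}\label{emb}
W^{2,p}\subset L^{s_0},\qquad W^{1,p}\subset L^{s_1},\qquad W^{1,q}\subset L^{2q}
\end{equation}
are compact on balls. For $\Ab$ bounded in $W^{1,q}$ and $W$ bounded in $L^q$ on a ball, we thus have there
$$\|Qv\|_p\le\eps\|v\|_{W^{2,p}}+C_\eps\|v\|_p,\qquad\|\Ab v\|_p\le C\|v\|_{W^{1,p}}.$$
With these bounds, the usual proof of the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} applies to $P$, with uniform constants. Moreover, a solution of $Ph=0$ in $W^{2,p}_\loc$ lies in $W^{2,q}_\loc\subset C^0$, with the corresponding bounds. Indeed, each use of $\Delta h=Qh$ lowers $1/p$ by any fixed amount less than $1/d-1/(2q)$, until $1/q$ is reached.

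Rescaling and Lemma \ref{gauge} now give, for $\Ab\in W^{1,q}_\loc$ and $\Phi_q(x,t)\le1$,
\begin{multline}\label{ell}
\big\|\,|\nabla_A^2u|+t^{-1}|\nabla_Au|+|F||u|\,\big\|_{L^p(B(x,t/2))}\\
\le C\big(\|Pu\|_{L^p(B(x,t))}+t^{-2}\|u\|_{L^p(B(x,t))}\big),
\end{multline}
\begin{equation}\label{sup}
|h(x)|^p\le C\fint_{B(x,t)}|h|^p\qquad\text{if }Ph=0.
\end{equation}
Take a maximal disjoint family of balls $B(x_i,\rho(x_i)/10)$. As $\rho$ is $1$-Lipschitz, the balls $B(x_i,\rho(x_i)/4)$ cover $\R^d$ and their doubles have bounded overlap. Summing the $p$-th powers in \eqref{ell}, we get
\begin{equation}\label{glob}
\|\nabla_A^2u\|_p+\|\rho^{-1}\nabla_Au\|_p+\|\,|F|u\|_p\le C(\|Pu\|_p+\|\rho^{-2}u\|_p).
\end{equation}

Finally, let $t_n=\rho(x_n)\to0$. Let $P_n=-\Delta+Q_n$ be the operator rescaled at $(x_n,t_n)$, in the global gauge of Lemma \ref{gauge}. Along a subsequence, $\Ab_n\rightharpoonup\Ab_\infty$ in $W^{1,q}_\loc$ and $W_n\rightharpoonup W_\infty$ in $L^q_\loc$. Up to gauge, every limit operator arises in this way. By \eqref{emb},
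\begin{equation}\label{conv}
\begin{aligned}
&Q_nv\rightharpoonup Q_\infty v\ \text{ in }L^p_\loc&&\text{if }v\in W^{2,p}_\loc,\\
&Q_nv_n\to0\ \text{ in }L^p_\loc&&\text{if }v_n\rightharpoonup0\text{ in }W^{2,p}_\loc.
\end{aligned}
\end{equation}
We may also assume that $\rho_n(y)=\rho(x_n+t_ny)/t_n$ converges locally uniformly to a $1$-Lipschitz function $\rho_\infty$, with $\rho_\infty(0)=1$. It is positive by \eqref{iter} and \eqref{rhoK}. The limiting fields satisfy $\Phi_q(y,\rho_\infty(y))\le1$, by weak lower semicontinuity. Lemma \ref{sigma} gives $\rho_\infty(y)\le C_\eta+\eta|y|$ for every $\eta$, so that
\begin{equation}\label{sub}
\sup_{B_R}\rho_\infty=o(R)\qquad\text{as }R\to\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thB}}

The implication (d)$\Rightarrow$(c) is \eqref{glob}, and (c)$\Rightarrow$(b) is clear.

\emph{(b)$\Rightarrow$(d).} The scalar potential $|F|$ is nonnegative, non-cancelling and in $\Rq$. We may thus apply \eqref{pw} to $-\Delta_A+|F|$. By \eqref{rhoK}, $\tau_k\le C\rho(x)$ for $k\in J(x)$. Hence
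$$|u|\le C\rho^2\,M\big(|Pu|+2|F||u|+|u|\big),$$
and (d) follows from (b).

\emph{(d)$\Rightarrow$(a).} By \eqref{glob} and density, for compactly supported $v\in W^{2,p}$,
$$\|\rho_n^{-2}v\|_p+\|\rho_n^{-1}\nabla_{A_n}v\|_p\le C(\|P_nv\|_p+t_n^2\|v\|_p).$$
As $P_nv$ converges only weakly, we apply this to $v+z_n$, where $z_n=\zeta\,\big(\Gamma*((Q_n-Q_\infty)v)\big)$ and $\zeta\in C_0^\infty$ equals $1$ near the support of $v$. By \eqref{conv}, $z_n\rightharpoonup0$ in $W^{2,p}$ and $P_n(v+z_n)\to P_\infty v$ in $L^p$. Therefore
$$\|\rho_\infty^{-2}v\|_p+\|\rho_\infty^{-1}\nabla_{A_\infty}v\|_p\le C\|P_\infty v\|_p.$$
Let $h$ be a bounded solution of $P_\infty h=0$. Put $f=|h|+\rho_\infty|\nabla_{A_\infty}h|$ and $Y(R)=\|f\|_{L^p(B_R)}$. We take $v=\chi_R^2h$, where $\chi_R=\chi(\cdot/R)$ and $0\le\chi\in C_0^\infty(B_2)$ equals $1$ on $B_1$. This gives
$$\|\rho_\infty^{-2}\chi_R^2f\|_p\le CR^{-2}Y(2R)+CR^{-1}\|\rho_\infty^{-1}\chi_Rf\|_p.$$
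The last term is absorbed by means of $R^{-1}\rho_\infty^{-1}\chi_R\le\eps\rho_\infty^{-2}\chi_R^2+\eps^{-1}R^{-2}$. With \eqref{sub}, we obtain $Y(R)\le o(1)\,Y(2R)$. On the other hand, \eqref{ell} and the covering used for \eqref{glob} give $Y(R)\le CR^{d/p}$ for $R\geq1$. Iterating the first inequality, we conclude that $Y=0$.

\subsection{End of the proof of Theorem \ref{thB}}

We assume (a) and prove (d). For $u\in C_0^\infty(\R^d)$, put
$$\nu(x)=\Big(\fint_{B(x,\rho(x)/2)}|u|^p\Big)^{1/p}.$$
We claim that there is $L\ge1$, independent of $u$, such that
\begin{equation}\label{contr}
\nu(x)\le\frac14\sup_{B(x,L\rho(x))}\nu+L\,\rho(x)^{2-d/p}\|Pu\|_{L^p(B(x,L\rho(x)))}\qquad\text{if }\rho(x)\le\frac1L.
\end{equation}
Otherwise, we take a counterexample at a point $x_n$ for each $L=n$, rescale it at $(x_n,\rho(x_n))$ and normalize it. We get functions $u_n$ with $\nu_n(0)=1$, $\nu_n\le4$ on $B_n$, and $\|P_nu_n\|_{L^p(B_n)}\le1/n$. Since $\rho_\infty>0$, a subsequence is bounded in $L^p_\loc$, hence in $W^{2,p}_\loc$. By \eqref{conv}, a weak limit $h$ satisfies $P_\infty h=0$. Its $L^p$ mean on $B(y,\rho_\infty(y)/2)$ equals $1$ for $y=0$, and is at most $4$ for all $y$. So $h\ne0$, and $h$ is bounded by \eqref{sup}. This contradicts (a).

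Fix $z\in\R^d$. With $\sigma$ as in Lemma \ref{sigma}, define
$$w(x)=\sigma(x)^{d-2}\big(\sigma(x)+\eta|x-z|\big)^{-d}.$$
Let $t_*=\min(1/L,t_\eta)$. If $\rho(x)\le t_*$, then $\rho(x)\le\sigma(x)$. The relative variations of $\sigma$ and of $\sigma+\eta|\cdot-z|$ on $B(x,L\rho(x))$ are then at most $2\eta L$. We fix $\eta$, depending on $d$ and $L$, so small that $w$ and $\sigma$ stay on this ball within a factor $2$ of their values at $x$. With $G=|Pu|+|u|$, \eqref{contr} gives
$$w(x)\nu(x)\le\tfrac12\sup(w\nu)+C\|w\,\sigma^{2-d/p}G\|_p.$$
This also holds if $\rho(x)>t_*$. Indeed, on $B(x,\rho(x)/2)$ the function $\sigma$ is then comparable to $1$ and $w$ is comparable to $w(x)$, while $G\ge|u|$. All constants are independent of $z$.

The supremum of $w\nu$ is finite and can be absorbed. Evaluating at $x=z$, we find
$$\rho(z)^{-2p}\nu(z)^p\le C\int\sigma(x)^{-d}\Big(1+\frac{\eta|x-z|}{\sigma(x)}\Big)^{-dp}G(x)^p\,dx.$$
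We integrate in $z$. As $p>1$, the right-hand side gives $C\|G\|_p^p$. The left-hand side gives at least $c\|\rho^{-2}u\|_p^p$, because $|z-y|<\rho(y)/3$ implies $y\in B(z,\rho(z)/2)$. This proves (d). \qed

\section{Conditions of Helffer--Mohamed type}

\subsection{Main statement}

Let $r\ge0$ and $W=\sum_\ell U_\ell^2+W_0$. The sum is finite, the $U_\ell\in C^{r+1}$ are real, $W_0\in C^r$ is complex, and $\Bb\in C^r$. We define $\check m_k$ by \eqref{mk}, with $W_0$ in place of $V$, and we put
$$m=\sum_{k=0}^r\check m_k^{1/(k+1)}.$$
Our assumption is that for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{H}
\check m_{r+1}\le\eps\,m^{r+2}+C_\eps.
\end{equation}
Since $\check m^r\le C(1+m)^{r+1}$, it follows from \eqref{delta} whenever $\delta<1/(r+1)$. The theorem of \cite{HN} is thus contained in part 1 below.

\begin{theorem}\label{thC}
Let $1<p<\infty$.
\begin{enumerate}
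\item If $\Re W_0\ge0$ and \eqref{H} holds, then \eqref{M} holds.
\item If $\Re W_0\ge0$ and \eqref{H} holds with $\Bb$ omitted from the $\check m_k$, then \eqref{S} holds for every $\Ab$, uniformly in $\Ab$.
\item If $W=W_0$ satisfies \eqref{H}, with no sign condition, the limit operators have polynomial fields of degree less than $r$. Both \eqref{S} and \eqref{M} are equivalent to condition (a) of Theorem \ref{thB}.
\item For all $r\ge1$ and $d\geq1$ there is a smooth real $V$, satisfying \eqref{delta} with $\delta=1/(r+1)$, $\Ab=0$ and $U_\ell=0$, such that \eqref{S} fails for $-\Delta+iV$.
\end{enumerate}
\end{theorem}

For smooth coefficients with $\Re W\geq0$, the closure of $P$ in $L^2$ is maximally accretive and coincides with the maximal operator (see \cite[Section 2.2]{HN}). In the situation of part 1, its domain is therefore
$$\{u\in L^2:\ \nabla_Au,\ \nabla_A^2u,\ Wu\in L^2\}.$$

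\subsection{Polynomial limits}

\begin{lemma}\label{poly}
Assume \eqref{H}, and that $\Re W_0\ge0$ or $W=W_0$. Let $F=(\Bb,W)$. If $t_n\to0$ and $\Phi_1(x_n,t_n)$ is bounded, a subsequence of $F_{x_n,t_n}$ converges locally uniformly to a polynomial.
\end{lemma}

\begin{proof}
Suppose first, in place of the bound on $\Phi_1$, that $t_nm(x_n)$ is bounded. We rescale at $(x_n,t_n)$, replacing $U_\ell$ by $t_nU_\ell(x_n+t_ny)$. This multiplies $\check m_k$ by $t_n^{k+1}$, and $m$ by $t_n$. Let $\Psi_n$ be the function $\check m^r$ of the rescaled data. By \eqref{H}, their $\check m_{r+1}$ is at most $\eps_n\Psi_n^{r+2}$, with $\eps_n\to0$. Hence
$$|\nabla\Psi_n|\le C(\Psi_n+\eps_n\Psi_n^{r+2}),\qquad\Psi_n(0)\le C.$$
Along each ray, Gronwall's lemma gives $\Psi_n(y)\le Ce^{2C|y|}$ as long as $\eps_n\Psi_n^{r+1}\le1$. So $\Psi_n$ is bounded on each compact set, and the rescaled $\check m_{r+1}$ tends to $0$ there. By Ascoli's theorem, along a subsequence the rescaled $U_\ell$, $\Bb$, $W_0$ converge locally uniformly, together with the derivatives entering $m$. The limits are polynomials, of degree less than $r$ in the case of $\Bb$ and $W_0$.

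If $t_nm(x_n)=1$, these polynomials are not all zero. Since $2|W|\ge\sum U_\ell^2+|W_0|$, the limit of $F_{x_n,t_n}$ is then nonzero. Arguing by contradiction, we obtain $c,m_0>0$ such that
$$m(y)\ge m_0\ \Longrightarrow\ \fint_{B(y,1/m(y))}|F|\ge c\,m(y)^2.$$

Now let $\Phi_1(x_n,t_n)$ be bounded, and put $\lambda_n=t_n\inf_{B(x_n,t_n/2)}m$. If $\lambda_n\geq2$ and $n$ is large, Vitali's lemma, applied to the balls $B(y,1/m(y))$ with $y\in B(x_n,t_n/2)$, gives $\Phi_1(x_n,t_n)\ge c\lambda_n^2$. So $\lambda_n$ is bounded. We can thus apply the first part at suitable points $y_n\in B(x_n,t_n/2)$. It remains to note that $F_{x_n,t_n}$ is a translate of $F_{y_n,t_n}$ by a bounded vector.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}

By Lemma \ref{poly}, no sequence can violate the definition of $\Rq$, whatever $q$. If $\Phi_1(x_n,t_n)=1$, the limit is continuous and nonzero on $B_1$, so its integral over some ball $B'\subset B_1$ is nonzero. Hence $F$ is non-cancelling. The same argument applies to $(\Bb,|W|)$.

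Parts 1 and 2 now follow from Theorem \ref{thA}, the lemma being used with $\Bb=0$ for part 2. In part 3, Theorem \ref{thA} gives \eqref{M} for $-\Delta_A+|W|$. So \eqref{S} and \eqref{M} are equivalent for $P$, and Theorem \ref{thB} applies.

For part 4 we use the inverse square potential, as is customary for the exponent $3/2$ in the selfadjoint case. Let $\alpha=2-1/p$ and $s=\alpha+i\sqrt{\alpha(\alpha-1)}$. Then $s(s-1)=ic$ with $c>0$. For a nonzero $\chi\in C_0^\infty(-2,-1)$ and $y>0$, put $f_T(y)=y^s\chi(T^{-1}\log y)$. As $T\to\infty$,
\begin{equation}\label{hardy}
\|y^{-2}f_T\|_p^p=T\|\chi\|_p^p,\qquad\|-f_T''+icy^{-2}f_T\|_p^p=O(T^{1-p}),\qquad\|f_T\|_p\to0.
\end{equation}
Given numbers $\eps_n\in(0,1/8)$, take a smooth $\varsigma>0$ on $\R$, with bounded derivative, such that $\varsigma(x)=n-x$ on $I_n=[n-1/4,n-\eps_n]$ for $n\ge1$. We arrange that its restriction to $(-\infty,n-1/4]$ depends only on $\eps_1,\dots,\eps_{n-1}$. Define $V$ by
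$$V^{(r-1)}=c\,r!\,\varsigma^{-r-1},\qquad V^{(k)}(0)=0\quad\text{for }0\le k<r-1.$$
Then $|V^{(r)}|\le C\,(V^{(r-1)})^{(r+2)/(r+1)}$, which gives \eqref{delta} with $\delta=1/(r+1)$.

On $I_n$, $V(x)$ is the sum of $c(n-x)^{-2}$ and of a polynomial depending only on $\eps_1,\dots,\eps_{n-1}$. By \eqref{hardy}, we can choose $T$ so large that $f_T(n-x)$ is supported in $(n-1/4,n)$ and violates \eqref{S} with constant $n$ for this sum. We then choose $\eps_n$ so small that this support lies in $I_n$. This settles the case $d=1$. In higher dimension we take $V(x_1)$, and multiply the test functions by a fixed function of the other variables. \qed

\subsection{Examples}

\begin{remark}[Oscillation]
Let $\Ab=0$ and $W=ie^{x_1}\sin(e^{\alpha x_1})$, with $\alpha>0$. For $t\le1$ we have $\sup_{B(x,2t)}|W|\le C\fint_{B(x,t)}|W|$, so $W\in\Rq$ for all $q$. Consider the balls with $\Phi_1(x,t)=\mu$, as $t\to0$. If $\alpha\le1/2$, they contain a bounded number of periods, and the $W_{x,t}$ are equicontinuous on $B_1$. If $\alpha>1/2$, the number of periods tends to infinity and $W_{x,t}\rightharpoonup0$. By Theorem \ref{thA}, \eqref{M} holds if and only if $\alpha\le1/2$.
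\end{remark}

\begin{remark}[A potential without sign]
Let $d=2$, $\Ab=0$ and $W=x_1^2x_2^4-\lambda x_2^2$, with $\lambda\in\mathbb C$. Then
$$W_{x,t}(y)=(x_1/t+y_1)^2\beta^4-\lambda\beta^2,\qquad\beta=tx_2+t^2y_2.$$
Along a sequence defining a limit operator, we may assume that $\beta$ tends to a constant. If this constant is $0$, the same limit operator occurs for $\lambda=0$, and it has no nonzero bounded solution by parts 1 and 3 of Theorem \ref{thC}. Otherwise, as happens for $x_1=0$ and $x_2\to\infty$, the limit is $-\Delta+y_1^2-\lambda$ up to translation and dilation. An expansion in Hermite functions of $y_1$ then shows that \eqref{M} holds if and only if $\lambda\notin[1,+\infty)$.
\end{remark}

\begin{remark}[The case $p=1$]
For $W\ge0$, $(S_1)$ always holds, by a result of Kato (see \cite{ABA}). Theorem \ref{thA}, however, is false for $p=1$. Let $d\ge3$, $\Ab=0$ and $W=i|x|^{-2}/\log(2+1/|x|)$. This potential is non-cancelling, and $|W|\in RH_q$ for $q<d/2$. Put $s=\log(1/|x|)$ and $u=|x|^{2-d}f(s)$. For $s\ge1$,
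$$Pu=|x|^{-d}\big(-f''-(d-2)f'+if/s+O(e^{-s})f\big).$$
Take $f=s^{i/(d-2)}$, cut off on $[1,2]$ and on $[T,T+1]$. As $T\to\infty$, $\|Pu\|_1+\|u\|_1$ stays bounded, whereas $\|Wu\|_1\ge c\log T$.
\end{remark}

\end{document}
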